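\documentclass[onecolumn]{revtex4}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\begin{document}

\title{Optimally accelerating solitons of the Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The accelerating Painlev\'e I solutions of the Korteweg-de Vries equation are singular and are not solitary waves. Here we construct explicit real solutions, analytic on the whole line at all positive times, that carry a soliton whose velocity grows without bound. The soliton can have asymptotically constant amplitude and width. Its position is then asymptotic to $vt\ln t$, where $v$ is the velocity of the ordinary soliton of that amplitude. It can also accelerate uniformly, with a linearly growing amplitude. We then prove that these trajectories are optimal, including their constants, among all smooth solutions, with no condition at spatial infinity. The same bound shows that a smooth solution can follow a Painlev\'e I wave only for a finite time.
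\end{abstract}

\maketitle

\section{Introduction}

The Korteweg-de Vries (KdV) equation is the standard model for long waves in which weak nonlinearity competes with weak dispersion \cite{whitham}. It was obtained for shallow water \cite{kdv}, and it also governs internal waves, ion-acoustic waves in plasmas and pulses in lattices. Its best known solution is the soliton, a localized pulse of fixed shape and velocity.

We write the equation as
\begin{equation}
\frac{\partial\phi}{\partial t}+p\phi\frac{\partial\phi}{\partial\xi}+q\frac{\partial^3\phi}{\partial\xi^3}=0 ,
\label{kdv0}
\end{equation}
with real nonzero constants $p$ and $q$. Winkler and Asenjo \cite{wa} showed that it has uniformly accelerating wavepackets whose profile solves the Painlev\'e I equation, a reduction also known from symmetry analysis \cite{olver}. These waves keep their shape. However, they are not solitary, and every real one has poles.

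Regular accelerating solitons have appeared in three other settings. First, one can deform the equation or couple it to other fields \cite{kundu,malomed}. Second, a soliton speeds up when it climbs a rarefaction wave \cite{ablowitz,mucalica}. On a linear ramp this situation has exact solutions in Airy functions, which are the solitons of the cylindrical KdV equation \cite{nakamura,hu,cgrt}. Such a soliton has a bounded velocity, and its amplitude decays as $t^{-2/3}$. Third, Whitham theory predicts an accelerating soliton edge for a dispersive shock that arises from a power-law profile \cite{gp,kamchatnov} (see Refs.~\cite{claeys,cg} for related rigorous results). There the velocity is unbounded, but the amplitude grows in proportion to it.

The aim of this work is to determine how fast a soliton of a regular solution of Eq.~\eqref{kdv0} can accelerate. For every nondecreasing amplitude law in a class that contains the constants and all positive powers of $t$, we find the fastest asymptotic trajectory and an explicit solution that attains it. To our knowledge, neither this bound nor a soliton of constant amplitude and unbounded velocity was known before. Section~\ref{soliton} fixes the definitions. The solution is constructed in Sec.~\ref{accelerated}, and its long-time behavior is proved in Sec.~\ref{asymptotic}. Optimality is proved in Sec.~\ref{limit}, and Sec.~\ref{summary} collects the conclusions.

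\section{Soliton solution}\label{soliton}

The substitution $\xi=q^{1/3}x$, $\phi=6q^{1/3}u/p$, with the real cube root, turns Eq.~\eqref{kdv0} into
\begin{equation}
u_t+6uu_x+u_{xxx}=0 .
\label{kdv}
\end{equation}
All solutions $u$ considered below are real. The soliton of amplitude $2\kappa^2$ on a constant pedestal $b$ is
\begin{equation}
u=b+2\kappa^2\sech^2\!\big[\kappa\big(x-(6b+4\kappa^2)t\big)\big].
\end{equation}

We now let these parameters depend on time. A positive $C^1$ function $\kappa$ on $[1,\infty)$ is called \emph{admissible} if
\begin{equation}
0\le t\,\dot\kappa(t)\le C_0\,\kappa(t)
\end{equation}
for some constant $C_0$. Let $u$ be a solution that is smooth for all real $x$ and all large $t$. We say that $u$ \emph{carries a soliton} of amplitude $2\kappa(t)^2$ along a $C^1$ curve $X(t)$, on the pedestal $b(t)$, if $u_x(X(t),t)=0$ and
\begin{equation}
\frac{u\big(X(t)+y/\kappa(t),\,t\big)-b(t)}{\kappa(t)^2}\longrightarrow 2\sech^2y
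\qquad(t\to\infty).
\label{carry}
\end{equation}
The convergence is required for the function and its first four $y$-derivatives, uniformly on bounded sets of $y$.

The profile determines the velocity. Differentiating $u_x(X(t),t)=0$ and using Eq.~\eqref{kdv} gives, at the crest,
\begin{equation}
\dot X=6u+\frac{u_{xxxx}}{u_{xx}} .
\label{crest}
\end{equation}
Since $2\sech^2y=2-2y^2+\frac43y^4+\cdots$, Eq.~\eqref{carry} implies
\begin{equation}
\dot X=6b+4\kappa^2+o(\kappa^2).
\label{velocity}
\end{equation}
Thus a soliton of constant amplitude can reach unbounded velocity only on an unbounded pedestal.

In these variables the wavepacket of Ref.~\cite{wa} is
\begin{equation}
u=f\big(x-\tfrac12at^2\big)+\tfrac16at,\qquad f''(y)+3f(y)^2=-\tfrac16ay .
\label{PI}
\end{equation}
We return to it in Sec.~\ref{limit}.

\section{Accelerating soliton}\label{accelerated}

We start from the ramp $x/6t$, which solves Eq.~\eqref{kdv} for $t>0$. The following picture motivates the construction, although the proofs do not use it. A free soliton on the ramp conserves $b+\kappa^2$ and $t\kappa^3$, so it loses amplitude as it climbs \cite{ablowitz}. If a slightly larger soliton catches up with it, the two exchange amplitudes without merging \cite{lax68}. An infinite sequence of such pushes can therefore sustain the leading crest. The crest then follows the envelope of the free trajectories, as an Airy packet follows a caustic \cite{berry}.

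Fix an admissible $\kappa$ and define
\begin{equation}
B(t)=\frac23\int_1^t\kappa(\sigma)^2\,\frac{d\sigma}{\sigma},\qquad \ell(t)=B(t)+\kappa(t)^2 .
\end{equation}
For $j=1,2,\dots$ we choose
\begin{equation}
t_j=j^3,\quad \kappa_j=\kappa(t_j),\quad \ell_j=\ell(t_j),\quad
\gamma_j=2\kappa_j^2\,e^{-8t_j\kappa_j^3},\quad z_j=\ell_j+i\gamma_j .
\label{data}
\end{equation}
The $\ell_j$ increase strictly, and the definitions give
\begin{equation}
\kappa_1\le\kappa_j\le\kappa_1j^{3C_0},\qquad
0<\ell_j\le\kappa_j^2(1+2\ln j),\qquad
|\ell_j-\ell_k|\ge\frac{\kappa_1^2}{\min(j,k)}\quad(j\ne k).
\label{gaps}
\end{equation}

Next we introduce the Airy functions
\begin{equation}
w=\sqrt\pi\,(\Bi-i\Ai),\qquad w^*=\sqrt\pi\,(\Bi+i\Ai),
\end{equation}
for which $w'w^*-w\,w^{*\prime}=2i$. We have $w(\zeta)=2\sqrt\pi\,e^{-i\pi/6}\Ai(e^{-2\pi i/3}\zeta)$, so the zeros of $w$ lie on the ray $\arg\zeta=-\pi/3$. As $\zeta\to\infty$ with $-\pi/4\le\arg\zeta\le5\pi/4$ \cite{dlmf},
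\begin{equation}
w=\zeta^{-1/4}e^{\frac23\zeta^{3/2}}\big[1+O(|\zeta|^{-3/2})\big],\qquad
\frac{w'}{w}=\zeta^{1/2}-\frac1{4\zeta}+O(|\zeta|^{-5/2}).
\label{airy}
\end{equation}
The function $w^*$ has the same expansions for $|\arg\zeta|\le\pi/4$. For all complex $\zeta$, both functions satisfy
\begin{equation}
|w|+|w'|\le C\sqrt{1+|\zeta|}\,
\exp\!\Big[\tfrac23(\mathrm{Re}\,\zeta)_+^{3/2}+|\mathrm{Im}\,\zeta|\sqrt{1+|\zeta|}\Big].
\label{airybound}
\end{equation}
On the real axis this follows from Eq.~\eqref{airy}. Off the axis it follows from Gronwall's inequality for $w''=\zeta w$ along a vertical segment.

With $s=(6t)^{1/3}$, let
\begin{equation}
\psi_j=s^{1/2}\,w(s^2z_j-x/s),\qquad \psi_j^*=s^{1/2}\,w^*(s^2\bar z_j-x/s).
\end{equation}
Direct substitution shows that these functions solve the Lax pair of the ramp,
\begin{equation}
\psi_{xx}+\frac{x}{6t}\,\psi=z\psi,\qquad
\psi_t=\frac{\psi}{6t}-\Big(4z+\frac{x}{3t}\Big)\psi_x ,
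\label{lax}
\end{equation}
with $z=z_j$ and $z=\bar z_j$, respectively. Our ansatz is
\begin{equation}
u=\frac{x}{6t}+2\,\partial_x^2\ln\tau,\qquad
\tau=\det(H_{jk})_{j,k\ge1},\qquad
H_{jk}=\sqrt{\gamma_j\gamma_k}\;
\frac{\psi_j\,\partial_x\psi_k^*-\psi_k^*\,\partial_x\psi_j}{z_j-\bar z_k}.
\label{ansatz}
\end{equation}
It is an infinite chain of Darboux transformations at complex conjugate energies. Such pairs are known to produce regular real potentials and resonances \cite{fernandez,samsonov}.

We will use a second formula for the diagonal entries. Put $\zeta=s^2\ell_j-x/s$. The quantity $\frac1{2i}[w'(\zeta+i\theta)w^*(\zeta-i\theta)-w(\zeta+i\theta)w^{*\prime}(\zeta-i\theta)]$ equals $1$ at $\theta=0$ and equals $H_{jj}$ at $\theta=s^2\gamma_j$. Differentiating it in $\theta$ gives
\begin{equation}
H_{jj}=1+\int_0^{s^2\gamma_j}\big[\zeta\,w(\zeta+i\theta)\,w^*(\zeta-i\theta)-w'(\zeta+i\theta)\,w^{*\prime}(\zeta-i\theta)\big]\,d\theta .
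\label{diag}
\end{equation}

\begin{lemma}\label{regular}
The determinant $\tau$ converges, is entire in $x$, and is positive for real $x$ and $t>0$. The function $u$ in Eq.~\eqref{ansatz} is a real-analytic solution of Eq.~\eqref{kdv} on $\mathbb R\times(0,\infty)$.
\end{lemma}

\begin{proof}
Let $(x,t)$ range over a compact subset of $\mathbb C\times\{\mathrm{Re}\,t>0\}$. By Eqs.~\eqref{gaps} and \eqref{airybound}, the Airy functions of index $j$ in Eqs.~\eqref{ansatz} and \eqref{diag} are at most $\exp[C\kappa_j^3\ln^{3/2}(j+1)]$. After multiplication by $\sqrt{\gamma_j}$ they are $O(e^{-j^3\kappa_j^3})$. Hence $\sum_{j,k}|H_{jk}-\delta_{jk}|$ converges uniformly, and $H-I$ is of trace class. The $N\times N$ principal minors $\tau_N$ therefore converge locally uniformly to the holomorphic function $\tau$.

Now let $x$ be real and $t>0$. Then $\psi_j^*=\overline{\psi_j}$. Since $\gamma_j>0$, Eq.~\eqref{airy} shows that $\psi_j$ and its derivative decay like $e^{-c\sqrt x}$ as $x\to+\infty$. Eq.~\eqref{lax} then gives
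\[
H_{jk}=\sqrt{\gamma_j\gamma_k}\int_x^\infty\psi_j\overline{\psi_k}\,dx' ,
\]
so $H\ge0$. Suppose that $H$ annihilates a square-summable vector $(c_j)$. Then $\sum_j\bar c_j\sqrt{\gamma_j}\,\psi_j$ vanishes on $(x,\infty)$. Applying $\partial_x^2+x/6t$ repeatedly, we obtain $\sum_jd_jz_j^m=0$ for every $m\ge0$, where $d_j=\bar c_j\sqrt{\gamma_j}\,\psi_j(x)$.

The $d_j$ decay faster than any exponential of $|z_j|$, so $\sum_jd_je^{-\omega z_j}=0$ for all real $\omega$. As $\omega\to+\infty$, the first nonzero term would dominate this sum. Thus every $d_j$ vanishes. Since $\psi_j(x)\ne0$, every $c_j$ vanishes too. Therefore $H$ has trivial kernel and $\tau>0$.

Finally, we use the Darboux-Crum theorem in its Gram form \cite{matveev}. It states that if $\psi_j$ and $\psi_j^*$, $j\le N$, solve the Lax pair of a KdV solution $u_0$ at $2N$ distinct values $z_j$ and $\bar z_j$, then $u_0+2\partial_x^2\ln\tau_N$ solves Eq.~\eqref{kdv} wherever $\tau_N\neq0$. (The minor $\tau_N$ is a constant multiple of the Wronskian of the $2N$ functions.) All derivatives of $\tau_N$ converge locally uniformly, so we can let $N\to\infty$.
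\end{proof}

The main result of this work is the following theorem, together with its converse, Theorem~\ref{speed}.

\begin{theorem}\label{main}
For every admissible $\kappa$, the solution \eqref{ansatz} carries a soliton of amplitude $2\kappa(t)^2$ on the pedestal $B(t)$. The convergence in Eq.~\eqref{carry} holds for all derivatives, and the crest satisfies
\begin{equation}
X(t)=4t\int_1^t\kappa^2\,\frac{d\sigma}{\sigma}+O\big(\kappa(t)^2\,t^{1/3}\big),\qquad
\dot X(t)=4\int_1^t\kappa^2\,\frac{d\sigma}{\sigma}+\big(4+o(1)\big)\kappa(t)^2 .
\label{trajectory}
\end{equation}
\end{theorem}

Two choices are of particular interest. For constant $\kappa$, the soliton keeps its amplitude and width in the limit, while
\begin{equation}
X=4\kappa^2\,t\ln t+O(t^{1/3}),\qquad \dot X=4\kappa^2(\ln t+1)+o(1).
\label{logcase}
\end{equation}
For $\kappa^2=at/8$ with $a>0$, the soliton has amplitude $at/4$ and follows the parabola of Eq.~\eqref{PI} to leading order,
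\begin{equation}
X=\tfrac12at^2+O(t^{4/3}),\qquad \dot X=at+o(t).
\label{uniformcase}
\end{equation}

\section{Asymptotic solution}\label{asymptotic}

This section proves Theorem~\ref{main}. Let $t$ be large, write $\kappa=\kappa(t)$ and $B=B(t)$, and define $n$ by $t_n\le t<t_{n+1}$. Admissibility gives $B\to\infty$ and $c\kappa^2\le B\le\kappa^2\ln t$. We will show that only the indices $n$ and $n+1$ affect the profile near the crest.

\subsection{The envelope}

For $\sigma\ge1$ put
\[
K(\sigma)=\kappa(\sigma)^2(\sigma/t)^{2/3},\qquad \beta(\sigma)=\ell(\sigma)-K(\sigma),
\]
and write $K_j=K(t_j)$, $\beta_j=\beta(t_j)$. Then $tK_j^{3/2}=t_j\kappa_j^3$, and
\begin{equation}
\beta'(\sigma)=K'(\sigma)\big[(t/\sigma)^{2/3}-1\big].
\label{betaprime}
\end{equation}
Since $K'>0$, the function $\beta$ increases up to its maximum $\beta(t)=B$ and decreases afterwards. Set
\[
b=\max_j\beta_j=\max(\beta_n,\beta_{n+1}),\qquad x_0=6tb .
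\]
Both are continuous functions of $t$. We claim that
\begin{align}
0\le B-\beta_k&\le C\kappa^2/n^2 &&(k=n,\,n+1),\label{near}\\
b-\beta_j&\ge K_j/(4j^2) &&(j\ne n,\,n+1).\label{far}
\end{align}
On $[t_n,t_{n+1}]$, the function $K$ changes by $O(\kappa^2/n)$ and the bracket in Eq.~\eqref{betaprime} is $O(1/n)$. This proves Eq.~\eqref{near}.

For Eq.~\eqref{far} we use that $K(\sigma)/\sigma^{2/3}$ is nondecreasing. If $j\ge n+2$, take $\rho=(j-\frac12)^3$. Then
\[
b-\beta_j\ge\beta(\rho)-\beta_j\ge\big[K_j-K(\rho)\big]\big[1-(t_{j-1}/\rho)^{2/3}\big]\ge\frac{K_j}{2j}\cdot\frac1{2j}.
\]
If $j\le n-1$, take $\rho=(j+\frac12)^3$. Then
\[
b-\beta_j\ge\beta(\rho)-\beta_j\ge\big[K(\rho)-K_j\big]\big[(t_{j+1}/\rho)^{2/3}-1\big]\ge\frac{K_j}{j}\cdot\frac1{2j}.
\]

From now on $x=x_0+y/\kappa$, where $y$ is complex and $|y|\le R$ for an arbitrary fixed $R$. All estimates are uniform in this disk, and constants may depend on $R$. We divide the indices into three groups:
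\begin{itemize}
\item the \emph{active} indices $n$ and $n+1$;
\item the \emph{old} indices $j<\ln^2t$;
\item the \emph{passive} indices, which are all the others.
\end{itemize}
Outside the old group, $\gamma_j$ is smaller than any power of $1/t$.

For active and old indices we use $m_j=-\partial_x\psi_j/\psi_j$ and $m_j^*=-\partial_x\psi_j^*/\psi_j^*$. In terms of these,
\begin{equation}
H_{jk}=\sqrt{\gamma_j\gamma_k}\,\psi_j\psi_k^*\,\frac{m_j-m_k^*}{z_j-\bar z_k},\qquad
m_j=\Big(z_j-\frac x{6t}\Big)^{1/2}+O\Big(\frac1{t\,|z_j-x/6t|}\Big).
\label{pick}
\end{equation}
The second formula is Eq.~\eqref{airy}, whose sector contains the arguments that occur below.

\subsection{Passive indices}

By Eq.~\eqref{far}, $\ell_j-b\le K_j(1-1/4j^2)$. Therefore $t(\ell_j-b)_+^{3/2}\le t_j\kappa_j^3-j\kappa_j^3/4$, and
\begin{equation}
\sqrt{\gamma_j}\,\exp\big[4t(\ell_j-b)_+^{3/2}\big]\le\sqrt2\,\kappa_j\,e^{-j\kappa_j^3}.
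\label{passive0}
\end{equation}
The Airy functions of index $j$ in Eqs.~\eqref{ansatz} and \eqref{diag} are evaluated at points $s^2(\ell_j-b)+O(1/s\kappa)$. At these points the exponent in Eq.~\eqref{airybound} is at most
\[
4t(\ell_j-b)_+^{3/2}+C\big(1+|\ell_j-b|^{1/2}/\kappa\big).
\]
The second term is $O\big(\kappa_j\sqrt{\ln j}+\sqrt{\ln t}\,\big)$. Since $j\ge\ln^2t$, this term is $o(j\kappa_j^3)$, and so are $\ln t$ and $\ln j$. Thus, for every $N$ and all sufficiently large $t$,
\begin{equation}
\sqrt{\gamma_j}\,\big(|w|+|w'|+|w^*|+|w^{*\prime}|\big)\le(tj)^{-N}
\label{passive}
\end{equation}
at these points, for all passive $j$.

\subsection{Active indices}

For $k=n,n+1$ put $\nu_k=(\ell_k-b)^{1/2}$. By Eq.~\eqref{near}, $\nu_k=\kappa(1+o(1))$. Also $\kappa_k=\kappa(1+o(1))$, and
\[
\tfrac23(s^2z_k-x/s)^{3/2}=4t\nu_k^3-y+o(1).
\]
Eq.~\eqref{airy} therefore gives
\begin{equation}
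\sqrt{\gamma_k}\,\psi_k=\sqrt{2\kappa}\,\alpha_k\,e^{-y}(1+o(1)),\qquad
\alpha_k=\exp\big[4t(\nu_k^3-K_k^{3/2})\big],
\label{active}
\end{equation}
and the same formula holds for $\psi_k^*$. Because $\nu_k^2=K_k-(b-\beta_k)$, both $\alpha_k$ lie in $(0,1]$, and one of them equals $1$.

For the off-diagonal entries we use $\ell_{n+1}-\ell_n\ge c\kappa^2/n$ in Eq.~\eqref{pick}:
\[
\frac{m_n-m_{n+1}^*}{z_n-\bar z_{n+1}}=\frac{1+o(1)}{2\kappa}+O\Big(\frac{n}{t\kappa^4}\Big)=\frac{1+o(1)}{2\kappa}.
\]
The same holds with $n$ and $n+1$ exchanged. For the diagonal entries we use Eq.~\eqref{diag}. By Eq.~\eqref{airy}, its integrand is
\[
w\,w^*\,\frac{1+o(1)}{2\zeta^{1/2}}=\frac{\psi_k\psi_k^*}{2s^2\kappa}\,(1+o(1)).
\]
Together with Eq.~\eqref{active}, these formulas give
\begin{equation}
H_{jk}=\delta_{jk}+\alpha_j\alpha_k\,e^{-2y}+o(1)\qquad(j,k\text{ active}).
\label{block}
\end{equation}
The determinant of this block is $1+Ae^{-2y}+o(1)$, where $A=\alpha_n^2+\alpha_{n+1}^2\in[1,2]$.

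\subsection{Old indices}

Let $\sigma=\ln^6t$. Every old $j$ has $\ell_j\le\kappa(\sigma)^2(1+\ln\sigma)$, whereas $B\ge\frac23\kappa(\sigma)^2\ln(t/\sigma)$ and $b\sim B$. Hence $z_j=o(b)$ uniformly in the old group. Eq.~\eqref{pick} yields
\begin{equation}
m_j=i\sqrt b\,(1+o(1)),\qquad m_j(x)=m_j(x_0)+O(1/t),
\label{old}
\end{equation}
with the conjugate statements for $m_j^*$.

Let $\mu_j=\mathrm{Im}\,m_j(x_0)$. For each old $j$, divide row $j$ of $H$ by $\sqrt{\mu_j}\,\psi_j$ and column $j$ by $\sqrt{\mu_j}\,\psi_j^*$. Calling the new matrix $\widetilde H$, we have
\[
\tau=\Pi\,\det\widetilde H,\qquad \Pi=\prod_{j\ \mathrm{old}}\mu_j\psi_j\psi_j^* .
\]
By Eqs.~\eqref{pick} and \eqref{old}, the entries with two old indices are
\begin{equation}
\widetilde H_{jj}=1+O(1/t),\qquad
\widetilde H_{jk}=\mathcal C_{jk}\,(1+o(1))\quad(j\ne k),\qquad
\mathcal C_{jk}=\frac{2i\sqrt{\gamma_j\gamma_k}}{z_j-\bar z_k}.
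\label{oldblock}
\end{equation}
Here $\mathcal C_{jj}=1$, and $\sum_{j\ne k}|\mathcal C_{jk}|<\infty$ by Eq.~\eqref{gaps}. By Cauchy's determinant formula, the determinant of $\mathcal C$ restricted to the old indices is $\prod_{j<k}(1-|\mathcal C_{jk}|^2)$, with the product taken over those indices. Each factor is positive, so this product tends to a constant $c_\infty>0$.

If $j$ is old and $k$ is active, then $|z_j-\bar z_k|\ge b/2$ and $\kappa\le C\sqrt b$. Eqs.~\eqref{pick}, \eqref{active} and \eqref{old} then give
\begin{equation}
|\widetilde H_{jk}|+|\widetilde H_{kj}|\le C\sqrt{\gamma_j/b}.
\label{mixed}
\end{equation}

\subsection{The profile}

Compare $\widetilde H$ with the block-diagonal matrix whose blocks are $\mathcal C$ on the old indices, $\delta_{jk}+\alpha_j\alpha_ke^{-2y}$ on the active indices, and the identity on the passive indices. The sum of the moduli of all entries of the difference tends to zero. For entries with a passive index this follows from Eqs.~\eqref{gaps}, \eqref{diag} and \eqref{passive}, since the remaining factors grow at most polynomially. For the other entries it follows from Eqs.~\eqref{block}, \eqref{oldblock} and \eqref{mixed}.

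This sum bounds the trace norm $\|\cdot\|_1$, and both matrices stay at a bounded distance from $I$ in that norm. The inequality \cite{simon}
\[
|\det(I+S)-\det(I+S')|\le\|S-S'\|_1\,e^{1+\|S\|_1+\|S'\|_1}
\]
therefore shows that
\begin{equation}
\tau=\Pi\,\big[c_\infty(1+Ae^{-2y})+o(1)\big],\qquad |y|\le R .
\label{taufinal}
\end{equation}

We can now differentiate by Cauchy's estimates. By Eq.~\eqref{old}, $\partial_x\ln\Pi=-\sum(m_j+m_j^*)$ is constant in the disk up to $O(t^{-1}\ln^2t)$. So $\kappa^{-2}\partial_x^2\ln\Pi$ tends to zero with all its $y$-derivatives in smaller disks. The function $1+Ae^{-2y}$ has no zeros for $|\mathrm{Im}\,y|<\pi/2$, and $x/6t=b+y/(6t\kappa)$. Since $R$ is arbitrary, we conclude that
\begin{equation}
\frac{u(x_0+y/\kappa,\,t)-b}{\kappa^2}=2\sech^2\big(y-\tfrac12\ln A\big)+o(1),
\end{equation}
with all derivatives, uniformly on bounded sets of real $y$.

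It follows that for large $t$ the function $u_x$ has exactly one zero $X(t)$ with $|y|\le1$. This zero is a nondegenerate maximum of $u$, and it lies at $y=\frac12\ln A+o(1)$. The implicit function theorem and the continuity of $x_0$ show that $X$ is smooth. By Eq.~\eqref{near}, $B-b=O(\kappa^2t^{-2/3})$. Hence Eq.~\eqref{carry} holds with pedestal $B$, and $X=6tB+O(\kappa^2t^{1/3})$. The formula for $\dot X$ is Eq.~\eqref{velocity}. This proves Theorem~\ref{main}.

\section{Speed limit}\label{limit}

We now show that no smooth solution carries a faster soliton. The argument compares a trajectory with its chord, as in the least-action formula for conservation laws \cite{lax57}. Dispersion is absorbed by a test function, in the manner of Ref.~\cite{mp}. Integrability is not used.

Let $\chi(\eta)=\frac{315}{256}(1-\eta^2)^4$ and $\|g\|^2=\int_{-1}^1\chi g^2\,d\eta$. Direct integration gives $\int_{-1}^1\chi\,d\eta=1$ and $\|\chi''/\chi\|^2=966<32^2$. For a $C^1$ curve $X(t)$ and a positive $C^1$ window width $r(t)$, define
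\begin{equation}
D(t)=\big\|6u(X+r\eta,t)-\dot X\big\|+|\dot r|+\frac{32}{r^2}.
\end{equation}
The first term measures the velocity of the curve relative to the local velocity $6u$ of the medium.

\begin{lemma}\label{variance}
Let $u$ be a smooth solution on $\mathbb R\times[T_1,T_2]$, and let $\bar v=[X(T_2)-X(T_1)]/(T_2-T_1)$. Then
\begin{equation}
\int_{T_1}^{T_2}(\dot X-\bar v)^2\,dt\le\int_{T_1}^{T_2}D^2\,dt .
\label{var}
\end{equation}
\end{lemma}

\begin{proof}
Eq.~\eqref{kdv} provides a function $U$ with $U_x=u$ and $U_t=-3u^2-u_{xx}$. For any $C^1$ curve $Y(t)$, put
\[
I_Y(t)=\int_{-1}^1\chi(\eta)\,U(Y+r\eta,t)\,d\eta,\qquad h=\dot r\,\eta-\frac{\chi''}{r^2\chi}.
\]
Two integrations by parts give $\dot I_Y=\int\chi\,[(\dot Y+h)u-3u^2]\,d\eta$. Since $\int\chi h\,d\eta=0$, completing the square yields
\begin{equation}
12\,\dot I_Y=\dot Y^2+\|h\|^2-\big\|6u(Y+r\eta,t)-\dot Y-h\big\|^2 .
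\label{action}
\end{equation}
Integrate this identity once for $Y=X$ and once for the chord with the same endpoints. The two left-hand sides agree, and the terms $\|h\|^2$ cancel. The last term of Eq.~\eqref{action} is nonpositive for the chord, so
\[
\int_{T_1}^{T_2}(\dot X^2-\bar v^2)\,dt\le\int_{T_1}^{T_2}\big\|6u(X+r\eta,t)-\dot X-h\big\|^2\,dt .
\]
The left side equals that of Eq.~\eqref{var}. The norm on the right is at most $D$ by the triangle inequality.
\end{proof}

\begin{theorem}\label{speed}
Let $u$ be any solution of Eq.~\eqref{kdv} that is smooth for all real $x$ and all large $t$.

(a) If $D(t)\le V(t)$ for large $t$, where $V$ is a positive nondecreasing $C^1$ function on $[1,\infty)$, then
\[
|X(t)|\le(1+o(1))\,t\int_1^tV\,\frac{d\sigma}{\sigma}.
\]

(b) If $u$ carries a soliton of amplitude $2\kappa(t)^2$ along $X(t)$, with $\kappa$ admissible and on any pedestal, then
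\begin{equation}
|X(t)|\le(1+o(1))\,4t\int_1^t\kappa^2\,\frac{d\sigma}{\sigma}.
\label{bound}
\end{equation}
The solution of Theorem~\ref{main} attains this bound.
\end{theorem}

\begin{proof}
(a) Suppose that $D\le V$ for $t\ge T_1$, and define
\[
v(t)=\frac{X(t)-X(T_1)}{t-T_1},\qquad
E(t)=\int_{T_1}^t\dot X^2\,d\sigma-(t-T_1)v(t)^2,\qquad
F(t)=\int_{T_1}^tV^2\,d\sigma .
\]
Lemma~\ref{variance} says that $E\le F$. Differentiation gives $\dot E=(\dot X-v)^2=(t-T_1)^2\dot v^2$. With the decreasing weight $\omega=1/[(t-T_1)V]$, we find
\[
|\dot v|=\frac{\sqrt{\dot E}}{t-T_1}\le\frac{\dot E+V^2}{2(t-T_1)V}
=\frac{V}{t-T_1}+\frac\omega2\,(\dot E-\dot F).
\]
Let $T_2=T_1+1$. Since $E-F\le0$ and $\dot\omega\le0$, an integration by parts gives
\[
\int_{T_2}^t\omega\,(\dot E-\dot F)\,d\sigma\le\omega(T_2)\,\big[F(T_2)-E(T_2)\big].
\]
Therefore $|v(t)|\le C+\int_{T_2}^tV\,d\sigma/(\sigma-T_1)$. This integral diverges and is asymptotic to $\int_1^tV\,d\sigma/\sigma$, which proves (a).

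(b) Take $r=R/\kappa(t)$. Admissibility gives $\dot r=o(\kappa^2)$, and Eqs.~\eqref{carry} and \eqref{velocity} give
\[
\lim_{t\to\infty}\frac{D(t)}{\kappa(t)^2}=\big\|12\sech^2(R\eta)-4\big\|+\frac{32}{R^2}.
\]
The right side tends to $4$ as $R\to\infty$. Hence, for every $\epsilon>0$, part (a) applies with $V=(4+\epsilon)\kappa^2$ and a suitable $R$. Letting $\epsilon\to0$ proves Eq.~\eqref{bound}. It is attained by Eq.~\eqref{trajectory}.
\end{proof}

Part (a) is not restricted to solitons. Consider any nondegenerate crest at which $u_{xxxx}/u_{xx}$ stays bounded, and suppose that the oscillation of $u$ on $|x-X|\le1$ stays bounded. By Eq.~\eqref{crest}, $D$ is then bounded for $r=1$, and so $X=O(t\ln t)$. For uniform acceleration we obtain the following.

\begin{corollary}
(i) A soliton with admissible $\kappa$ and $X\sim at^2/2$, $a>0$, satisfies $\limsup_{t\to\infty}2\kappa(t)^2/t\ge a/4$. The value $a/4$ is attained by Eq.~\eqref{uniformcase}.

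(ii) Let $u$ be a smooth solution on $\mathbb R\times[0,T]$. Suppose that $|u-at/6|\le M$ in a window $|x-x_1-at^2/2|\le r$, with constant $x_1$ and $r$, for $0\le t\le T$. Then
\begin{equation}
|a|\,T\le\sqrt{12}\,\Big(6M+\frac{32}{r^2}\Big).
\label{lifetime}
\end{equation}
\end{corollary}

\begin{proof}
If $2\kappa^2\le\theta t$ for large $t$, then Eq.~\eqref{bound} gives $|X|\le(2\theta+o(1))t^2$. Hence $\theta\ge a/4$, which proves (i). For (ii), apply Lemma~\ref{variance} to $X=x_1+at^2/2$. The left side of Eq.~\eqref{var} is $a^2T^3/12$, and $D\le6M+32/r^2$.
\end{proof}

By Eq.~\eqref{velocity}, a uniformly accelerating soliton that advances into a medium at rest has amplitude $at/2$ to leading order. This is the case at the edge of the corresponding dispersive shock \cite{kamchatnov}. Part (i) shows that this amplitude can be halved, and reduced no further.

Part (ii) applies to any smooth solution that stays within a fixed distance of the Painlev\'e I wave \eqref{PI} on a co-moving window free of poles. Such an approximation must fail after the time given by Eq.~\eqref{lifetime}, wherever the window is placed. The poles of that wave therefore cannot be removed by modifying it far from the region of interest.

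\section{Summary}\label{summary}

We have shown that the unforced KdV equation has regular real solutions in which a soliton accelerates indefinitely, and we have found the optimal trajectory for every admissible amplitude law. In the variables of Eq.~\eqref{kdv0}, a soliton of constant amplitude $\phi_0$ obeys
\begin{equation}
|\xi(t)|\le(1+o(1))\,\frac{|p\phi_0|}{3}\,t\ln t ,
\end{equation}
and the Airy determinant \eqref{ansatz} attains this bound. Uniform acceleration $a$ in the coordinate $\xi$ is possible with amplitude $3|a|t/(2|p|)$, and the coefficient of $t$ cannot be lowered.

These solutions differ from the wavepackets of Ref.~\cite{wa} in being solitary near the crest and free of singularities for $t>0$. They are exact solutions, but the soliton profile and the velocity law hold asymptotically, and the background does not decay in space. Some such features are unavoidable. Eq.~\eqref{lifetime} excludes a smooth wave that accelerates uniformly with a fixed shape. Eq.~\eqref{velocity} shows that a soliton of constant amplitude needs an unbounded pedestal to reach unbounded velocity.

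\end{document}
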